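\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{hypothesis}{Hypothesis}
\newcommand{\ED}{\mathrm{ED}}
\newcommand{\LCS}{\mathrm{LCS}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\win}{\mathrm{win}}
\newcommand{\ser}{\mathrm{ser}}
\newcommand{\prl}{\mathrm{par}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\title{Simulating Branching Programs with Edit Distance\\ at Square-Root Cost\\[4pt]
\Large Or: Why Two Logs are Hard to Beat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abboud, Hansen, Vassilevska Williams and Williams reduced SAT on branching programs with $n$ variables, length $T$ and width $W$ to Edit Distance and LCS on binary sequences of length $2^{n/2}T^{O(\log W)}$. For formulas of size $s$, Abboud and Bringmann later obtained length $2^{n/2}s^{1+o(1)}$, for LCS over a growing alphabet. They asked for the most efficient reduction to Edit Distance.

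We obtain length $2^{n/2}\sqrt{ns}\cdot\polylog(s)$ for $s\le 2^n$, for both problems and over the binary alphabet. The exponent $1/2$ of $s$ is optimal unless SAT on subexponential-size formulas is in $(2-\delta)^n$ time. For branching programs we get roughly the square root of the best previous overhead, and the superpolynomial part of our bound depends only on the number of steps whose edges cross. For the LCS of three or more sequences we make the overhead polynomial in $T$ and $W$ for all programs.

The reduction gives a tight barrier for the Four Russians method. Approximate string matching takes $O(Nm/\log^2N+N)$ time, and we show that replacing the exponent $2$ by $2+\eps$ would give a nontrivial SAT algorithm for formulas of supercubic size. For Edit Distance itself, shaving $\log^{5+\eps}N$ suffices. Finally, a truly subquadratic algorithm would evaluate \emph{quantified} formulas, with any number of alternations, in $(2-\delta)^n$ time.
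\end{abstract}

\section{Introduction}

The Edit Distance of two sequences is the least number of insertions, deletions and substitutions that turn one into the other. Like the Longest Common Subsequence (LCS), it is computed for sequences of length $N$ by filling a table with $N^2$ cells. Over a constant alphabet, the Four Russians method lowers the time to $O(N^2/\log^2N)$~\cite{MP80}. The standard explanation for the lack of further progress has been hardness under the Strong Exponential Time Hypothesis~\cite{BI15,ABV15,BK15}. Recently announced subexponential algorithms for $k$-SAT (see~\cite{KPSXZ26}) would remove that explanation. This gives more weight to reductions that start from richer satisfiability problems.

The first such reduction is due to Abboud, Hansen, Vassilevska Williams and Williams~\cite{AHVW16}. Their main theorem maps SAT on nondeterministic branching programs (BPs) with $n$ variables, length $T$ and width $W$ to binary Edit Distance or LCS with
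\[
N=2^{n/2}\cdot T^{O(\log W)},
\]
where the exponent in their proof is $2\log W+O(1)$. For De Morgan formulas of size $s$ this gives $N=2^{n/2}s^{c}$ with a large constant $c$. The best bound we know of is due to Abboud and Bringmann~\cite{AB18}: for LCS over an alphabet of size $\sigma$,
\[
N=2^{n/2}\cdot s^{1+O(1/\log\log\sigma)}.
\]
For BPs and a growing alphabet this amounts to an overhead of $T^{(1+o(1))(1+\log W)}$. They concluded that an $O(N^2/\log^{7+\eps}N)$ algorithm for LCS over superconstant alphabets would refute the following hypothesis.

\begin{hypothesis}[Cubic formula barrier~\cite{AB18}]\label{hyp}
There is no $\gamma>0$ such that SAT on De Morgan formulas of size $n^{3+\gamma}$ can be solved in $O(2^n/n^{\gamma})$ time on the word RAM.
\end{hypothesis}

For size $n^{3-\gamma}$ much larger savings are known~\cite{KRT13}. Abboud and Bringmann left open the problem of finding the most efficient reduction to Edit Distance.

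\paragraph{How efficient can a reduction be?}
A linear dependence on $s$ looks natural, because the known reductions write down a copy of the formula for each half-assignment. But then the table has $2^ns^2$ cells, while exhaustive search evaluates only $2^ns$ gates. A lossless reduction would have $N\approx\sqrt{2^ns}$.

\paragraph{Our results.}
We reach this bound up to a factor $\sqrt n\cdot\polylog(s)$. Call a step of a BP \emph{crossing} if two of its edges with the same mark cross when the nodes of each layer are drawn in order.

\begin{theorem}\label{thm:bp}
Consider nondeterministic BPs with $n$ variables, length $T\ge2$, width $W\ge2$, and $\chi$ crossing steps. Let $S=T\cdot(\chi+1)^{\log W}$. SAT on such programs reduces to one instance of Edit Distance, or of LCS, on two binary sequences of length at most
\[
N=\bigl(\sqrt{2^n\,n\,S}+S\bigr)\cdot(W\log T)^{O(1)}.
\]
The reduction takes $N\cdot\polylog(N)$ time.
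\end{theorem}

Suppose that $S\le2^n$. For an arbitrary program we have $\chi\le T$, and the bound becomes
\[
N=2^{n/2}\cdot T^{(1+\log W)/2}\cdot\sqrt n\,(W\log T)^{O(1)}.
\]
For a program without crossings it is $2^{n/2}\sqrt{nT}\,(W\log T)^{O(1)}$. Such programs may therefore have size $2^{o(n)}$, whereas the bound of~\cite{AHVW16} allows size $2^{o(\sqrt n)}$. For formulas we get the following answer to the question of~\cite{AB18}.

\begin{theorem}\label{thm:formula}
SAT on De Morgan formulas with $n$ variables and size $s\ge2$ reduces, in $N\cdot\polylog(N)$ time, to one instance of Edit Distance, or of LCS, on two binary sequences of length at most
\[
N=O\bigl((\sqrt{2^n\,n\,s}+s)\log^7s\bigr).
\]
\end{theorem}

A reduction with a smaller exponent of $s$ would by itself solve SAT on formulas of size $2^{o(n)}$ in $(2-\delta)^n$ time (Proposition~\ref{prop:opt}).

Theorem~\ref{thm:formula} lowers the number of log factors that are hard to shave. The previous exponents were $7+\eps$ for LCS over superconstant alphabets, and about $10^3$ for Edit Distance.

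\begin{corollary}\label{cor:five}
If Edit Distance or LCS on binary sequences can be computed in $O(N^2/\log^{5+\eps}N)$ time for some $\eps>0$, then Hypothesis~\ref{hyp} is false.
\end{corollary}

For the search version of Edit Distance we close the gap. In \emph{Approximate String Matching} we are given a text of length $N$, a pattern of length $m\le N$ and a threshold $K$. We must decide whether some substring of the text is within Edit Distance $K$ of the pattern. Over a constant alphabet, the Four Russians method solves this in $O(Nm/\log^2N+N)$ time~\cite{Sel80,MP80}.

\begin{theorem}\label{thm:asm}
If Approximate String Matching over three letters can be solved in time
\[
O(Nm/\log^{2+\eps}N+N\log^cN)
\]
for some constants $\eps>0$ and $c$, then Hypothesis~\ref{hyp} is false.
\end{theorem}

Next, we strengthen the source of the reduction from SAT to its fully quantified version.

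\begin{theorem}\label{thm:qbf}
Suppose that Edit Distance or LCS on binary sequences is in $O(N^{2-\eps})$ time, where $0<\eps\le1$. Then $Q_1x_1\cdots Q_nx_n\,F(x)$ can be evaluated in $2^{(1-\eps^2/8)n}\cdot\poly(s,n)$ time, for every De Morgan formula $F$ of size $s$ and all quantifiers $Q_i\in\{\exists,\forall\}$.
\end{theorem}

By Savitch's construction~\cite{Sav70}, this covers quantified BPs whenever $T^{\log W}=2^{o(n)}$, the range in which~\cite{AHVW16} obtain consequences for SAT. For quantified formulas we know of unconditional exponential savings only when the number of alternations is linear~\cite{SW15}.

Finally, one more sequence removes the superpolynomial overhead for all programs. The corresponding bound in~\cite{AHVW16} is $2^{n/k}T^{O(\log W)}$, over a smaller alphabet.

\begin{theorem}\label{thm:klcs}
For every constant $k\ge3$, SAT on nondeterministic BPs with $n$ variables, length $T$ and width $W$ reduces to the LCS of $k$ sequences of length $2^{n/k}\cdot(TW)^{O(1)}$.
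\end{theorem}

Two natural goals remain open. We do not obtain an overhead of $\poly(T,W)$ for \emph{two} sequences and arbitrary programs. This is closely related to the open question of whether reachability in layered grid graphs is hard for logarithmic space~\cite{ABCDR09}. We also do not lower the exponent in Corollary~\ref{cor:five} from $5$ to $2$. The proof of Theorem~\ref{thm:asm} uses patterns that are much shorter than the text.

\paragraph{Technical remarks.}
Earlier reductions give each pair of half-assignments its own square of the table, and that square evaluates the formula once. We use all the parallel diagonals of such a square. One of our sequences is a \emph{tape} that does not depend on the formula. The other is a program, and different shifts of the program against the tape evaluate the formula on different assignments. The main difficulty is to design a tape from which every shift can read its own variables by looking at only polylogarithmically many bits.

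This uses the fact that SAT ranges over \emph{all} assignments. Unlike~\cite{AHVW16,AB18}, we do not reduce from the problem of finding a satisfying pair in two arbitrary lists. In return, the program can be simplified by random restrictions without changing the tape, which is what gives Theorem~\ref{thm:asm}. We also do not nest alignment gadgets. Our only argument about Edit Distance or LCS on two sequences is a count of zeros and ones.

\paragraph{Previous work on related techniques.}
We use the recursion of Savitch's theorem as in~\cite{AHVW16}. Padding with long runs of zeros appears in~\cite{BK15}, and reductions from Orthogonal Vectors to matching with bounded gaps appear in~\cite{BI16,DKMS22}. Deterministic programs without crossings are related to the monotone programs of~\cite{MZ13}. Lohrey~\cite{Loh26} recently evaluated quantifier trees by order-preserving maps, in order to prove that compressed subsequence testing is {\sf PSPACE}-complete. Stockhusen and Tantau~\cite{ST13} encode reachability in the LCS of four sequences; our gadget for Theorem~\ref{thm:klcs} is in the same spirit and uses weights to save one sequence. Proposition~\ref{prop:opt} is a self-improvement argument in the style of Williams~\cite{Wil24}.

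\paragraph{Organization of the paper.}
Section~\ref{sec:ladder} puts BPs and formulas into a common normal form. Section~\ref{sec:klcs} proves Theorem~\ref{thm:klcs}. Section~\ref{sec:stones} reduces a path version of Orthogonal Vectors to Edit Distance and LCS. Section~\ref{sec:full} proves Theorems~\ref{thm:bp}, \ref{thm:formula} and~\ref{thm:qbf}. Section~\ref{sec:cons} proves the optimality statement and the consequences of shaving logs.

\section{Branching Programs and Ladder Programs}\label{sec:ladder}

Logarithms are binary and intervals consist of integers. A \emph{formula} is a binary tree of AND and OR gates whose leaves are literals or constants. Its size is the number of leaves.

A BP of length $T$ and width $W$ has layers $0,\dots,T$, each with nodes $1,\dots,W$. \emph{Step} $t$ consists of a variable and a set of edges from layer $t-1$ to layer $t$, each marked $0$ or $1$. An assignment \emph{activates} an edge if its mark equals the value of the variable of its step. The assignment is accepted if there is an active path from node $1$ of layer $0$ to node $1$ of layer $T$. A step is \emph{crossing} if it has edges $(u,v)$ and $(u',v')$ with the same mark such that $u<u'$ and $v>v'$.

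\begin{definition}[Ladder programs]
A ladder program of width $w$ acts on Boolean registers $R_1,\dots,R_w$. It is a list of instructions of two kinds:
\[
\textsf{clear}(r):\ R_r\leftarrow0,
\qquad\qquad
\textsf{copy}(r,r'):\ R_{r'}\leftarrow R_{r'}\vee R_r\quad\text{where }|r-r'|=1.
\]
Each instruction has a \emph{condition}, which is a literal or the constant $1$, and is executed only if the condition holds. The length of the program is the number of instructions. The program \emph{computes} $f$ if on every input $x$ it maps the state $(1,0,\dots,0)$ to $(f(x),0,\dots,0)$.
\end{definition}

The all-zero state is always mapped to itself. A program can be run on any interval of registers without affecting the others. To \emph{move} a value into an adjacent zero register, we copy it and then clear the old register. If all registers outside $p_1<\dots<p_j$ are zero, then $O(jw)$ instructions \emph{relocate} these $j$ values to any positions $p'_1<\dots<p'_j$. To do so, pack the values to the left starting with the first, and then move them to their targets starting with the last.

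\begin{lemma}\label{lem:noncrossing}
Let $u$ and $v$ be nodes in the first and last layer of a stretch of $T'\ge1$ non-crossing steps of width $W$. The existence of an active path from $u$ to $v$ is computed by a ladder program of width $2W$ and length $O(T'W^2)$.
\end{lemma}

\begin{proof}
First move $R_1$ to $R_u$. Between steps, $R_z$ will indicate whether node $z$ of the current layer is reachable, and the registers beyond $R_W$ will be zero.

Consider a step with variable $x_i$. For each $\eta\in\{0,1\}$ we write a block of instructions, all with the condition $x_i=\eta$. Sort the edges marked $\eta$ lexicographically as $e_1,\dots,e_j$. They do not cross, so both their tails and their heads are nondecreasing, and hence $j<2W$. The block does the following.
\begin{enumerate}
\item Clear the nodes that are not the tail of any of these edges. Relocate the value of every other node to the index of its first edge, and copy it along the interval of its edges.
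\item For each interval of edges with a common head, copy the OR of the interval into its first register and clear the rest. Relocate the results to the indices of the heads.
\end{enumerate}
This takes $O(W^2)$ instructions, and exactly one of the two blocks is executed. After the last step, clear everything except $R_v$ and move $R_v$ to $R_1$.
\end{proof}

\begin{lemma}\label{lem:tree}
Let $F$ be a binary AND/OR tree with $s$ leaves, where leaf $i$ is computed by a ladder program of width at most $w$ and length $T_i$. Then $F$ is computed by a ladder program of width $w'=w+2\lfloor\log s\rfloor$ and length $\sum_iT_i+O(sw')$.
\end{lemma}

\begin{proof}
We use induction on $s$, the case $s=1$ being trivial. For $s\ge2$, descend from the root by always taking the larger subtree. This writes $F$ as $(\cdots((G_0\circ_1G_1)\circ_2G_2)\cdots)\circ_jG_j$, where $\circ_i\in\{\wedge,\vee\}$ and every $G_i$ has at most $s/2$ leaves. By induction, $G_i$ has a program that fits into $R_2,\dots,R_{w'-1}$.

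We keep the initial $1$ in $R_1$ and use $R_{w'}$ as an accumulator. Process $i=0,\dots,j$ in order. If $i=0$ or $\circ_i=\vee$, copy $R_1$ to $R_2$, run $G_i$, move the result to $R_{w'-1}$, copy it to $R_{w'}$, and clear $R_{w'-1}$. If $\circ_i=\wedge$, move $R_{w'}$ to $R_2$, run $G_i$, and move the result back. At the end, clear $R_1$ and move $R_{w'}$ to $R_1$. We added $O(jw')$ instructions, which we charge to the $j$ gates on the path. Every gate is charged once.
\end{proof}

In particular, a formula of size $s$ has a ladder program of width $O(\log s)$ and length $O(s\log s)$.

\begin{lemma}\label{lem:savitch}
A BP as in Theorem~\ref{thm:bp} has a ladder program of width $(W\log T)^{O(1)}$ and length $S\cdot(W\log T)^{O(1)}$.
\end{lemma}

\begin{proof}
Cut the BP into at most $2\chi+1$ segments, each of which is a single crossing step or a maximal stretch of non-crossing steps. Lemma~\ref{lem:noncrossing} computes reachability between two given nodes across any one segment. (In a single step, first discard the edges between all other pairs of nodes.)

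For a range of several segments, split the range into two halves and use
\[
[u\to v]=\bigvee_{z=1}^W\,[u\to z]\wedge[z\to v].
\]
The recursion has depth $h=\lceil\log(2\chi+1)\rceil$, so each segment occurs in at most $W^h\le W^2(\chi+1)^{\log W}$ leaves. Thus there are at most $W^2S$ leaves, and their programs have total length $O(W^4S)$. Apply Lemma~\ref{lem:tree}, noting that $\log(W^2S)=O(\log T\log W)$.
\end{proof}

\section{A Direct Reduction to $k$-LCS}\label{sec:klcs}

We use the following lemma to search over the assignments.

\begin{lemma}[{\cite{ABV15}; see \cite[Lemma 2]{AHVW16}}]\label{lem:abv}
Fix $k$ and let $f:\{0,1\}^n\to\{0,1\}$. Suppose that for $i\in[1,k]$ and $\alpha\in\{0,1\}^{n/k}$ we can construct a sequence $G_i(\alpha)$ of length at most $D$. Suppose also that, for a fixed integer $Z$, the LCS of $G_1(\alpha_1),\dots,G_k(\alpha_k)$ has length $Z$ if $f(\alpha_1,\dots,\alpha_k)=1$, and at most $Z-1$ otherwise. Then we can construct $k$ sequences of length $2^{n/k}D^{O(1)}$ whose LCS determines whether $f$ is satisfiable.
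\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:klcs}]
We may assume that $k$ divides $n$. We may also assume that all edges of step $1$ leave node $1$, and that all edges of step $T$ enter node $1$.

\paragraph{The gadgets.}
For $t\in[1,T]$ and $u,v\in[1,W]$, introduce a symbol $(t,u,v)$ of weight $W+v-u\ge1$. For $t\in[0,T]$, let $J_t$ be the following sequence: for $z=1,\dots,W$ in turn, list all symbols $(t,\cdot,z)$ and then all symbols $(t+1,z,\cdot)$. Put
\[
X_1=J_0J_2J_4\cdots,\qquad X_2=J_1J_3J_5\cdots.
\]
The sequences $X_3=\dots=X_k$ list the symbols by increasing $t$, and for each $t$ in the reverse of their order in $X_1$. Every symbol occurs exactly once in every $X_i$.

To obtain $G_i(\alpha)$, go through the steps $t$ whose variable is in the $i$-th block of $n/k$ variables. Delete $(t,u,v)$ from $X_i$ unless $\alpha$ activates an edge $(u,v)$ of step $t$. Then replace each symbol by as many copies as its weight. The gadgets have length $O(TW^3)$. Their LCS is the largest weight of a common subsequence of the sequences before this replacement.

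\paragraph{The LCS of the gadgets.}
An accepting path is a common subsequence, and its weight telescopes to $TW$.

Conversely, a common subsequence consists of active edges. Because of $X_1$ and $X_3$, it has at most one edge from each step, and the steps appear in increasing order. If it contains $(t,u,v)$ and $(t+1,u',v')$, then $J_t$ forces $v\le u'$. So a maximal run of $j$ consecutive steps that starts at node $u$ and ends at node $v$ has weight at most $jW+v-u$, with equality only if the run is a path. The surplus $v-u$ is at most $0$ if the run ends with step $T$. Every other run has surplus less than $W$ and is followed by a missing step, which loses $W$. Hence the total weight is at most $TW$, with equality only for an accepting path. Lemma~\ref{lem:abv} completes the proof.
\end{proof}

\section{Sequence Problems and Orthogonal Paths}\label{sec:stones}

All our reductions to two sequences pass through the following problem.

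\begin{definition}[Stepping Stones]
We are given a set $B\subseteq[1,L]$ of \emph{stones} and positive integers $g_1,\dots,g_{m-1}$, the \emph{jump bounds}. A solution is a sequence of stones $p_1<\dots<p_m$ with $p_{i+1}-p_i\le g_i$ for all $i$. The size of the instance is $L+\sum_ig_i$.
\end{definition}

Write $|X|_0$ for the number of zeros in a sequence $X$.

\begin{lemma}\label{lem:strings}
A Stepping Stones instance of size $N$ reduces in linear time to Edit Distance, and to LCS, on binary sequences of length $O(N)$.
\end{lemma}

\begin{proof}
For Edit Distance, let $Y\in\{0,1\}^L$ be the indicator sequence of $B$, and let
\[
X=0^L\,1\,0^{g_1-1}\,1\,0^{g_2-1}\,1\cdots0^{g_{m-1}-1}\,1\,0^L.
\]
An edit operation removes at most one zero, so $\ED(X,Y)\ge|X|_0-|Y|_0$. If equality holds, then every operation deletes or replaces a zero. The ones of $X$ therefore survive and their distances do not grow, so their final positions form a solution. Conversely, given a solution, delete zeros until $X$ has length $L$ and has its ones at $p_1,\dots,p_m$. Then change the zeros at the other stones to ones. So equality holds if and only if there is a solution. This remains true if we append more zeros to $X$.

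For LCS, obtain $Y'$ from $Y$ by replacing each $1$ with $01$. Then $Y'$ has $L$ zeros, and stone $p$ becomes a one with exactly $p$ zeros before it. Let
\[
X'=0^L\,1\,0^{g_1}\,1\cdots0^{g_{m-1}}\,1\,0^L.
\]
A common subsequence has at most $L$ zeros and at most $m$ ones. The subsequences of $Y'$ with exactly these counts are $0^{p_1}10^{p_2-p_1}1\cdots10^{L-p_m}$ for stones $p_1<\dots<p_m$. Such a sequence is a subsequence of $X'$ if and only if $p_{i+1}-p_i\le g_i$ for all $i$. So $\LCS(X',Y')=L+m$ if and only if there is a solution.
\end{proof}

Jump bounds are only upper bounds. The next lemma shows that they can also enforce exact distances and orthogonality tests.

\begin{definition}[Orthogonal Path]
We are given \emph{rows} $a_1,\dots,a_m\in\{0,1\}^d$, \emph{columns} $b_0,\dots,b_{M-1}\in\{0,1\}^d$, and \emph{gaps} $[\alpha_i,\beta_i]$ with $1\le\alpha_i\le\beta_i$ for $i\in[2,m]$. A solution is a sequence of column indices $j_1,\dots,j_m$ such that $\langle a_i,b_{j_i}\rangle=0$ for all $i$, and $j_i-j_{i-1}\in[\alpha_i,\beta_i]$ for $i\ge2$.
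\end{definition}

\begin{lemma}\label{lem:path}
Orthogonal Path reduces to a Stepping Stones instance of size $O(d(M+\sum_i\beta_i))$, in which $L$ and $B$ depend only on the columns.
\end{lemma}

\begin{proof}
Before row $i$, insert $\alpha_i-1$ zero rows with gap $[1,1]$, and change the gap of row $i$ to $[1,\beta_i-\alpha_i+1]$. This preserves the answer and $\sum_i\beta_i$. So assume that all $\alpha_i=1$.

For $j\in[0,M-1]$ and $c\in[0,d]$, \emph{island} number $\iota=j(d+1)+c$ consists of the stones $6\iota+1,\dots,6\iota+z$. Here $z=5$ if $c=0$, and $z=4-b_j[c]$ otherwise. Different islands are separated by a position without a stone.

A \emph{stride} of size $z$ is a group of $z$ consecutive elements of the solution with jump bounds $1$ between them. We encode row $a_i$ by $d+1$ strides, of sizes
\[
5,\quad 3+a_i[1],\quad\dots,\quad 3+a_i[d].
\]
Each stride lies within one island, and no island has room for two strides. If two successive strides lie in islands whose numbers differ by $\Delta$, then the jump between them has length between $6\Delta-4$ and $6\Delta$. So a jump bound of $6\Delta'$ is respected if and only if $\Delta\le\Delta'$.

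Between the strides of one row we use the bound $6$. The first stride fits only into an island with $c=0$, so row $i$ must occupy the $d+1$ islands of a single column $j_i$. It fits there if and only if $3+a_i[c]\le4-b_{j_i}[c]$ for all $c\ge1$, which is orthogonality. Between rows $i-1$ and $i$ we have $\Delta=(j_i-j_{i-1}-1)(d+1)+1$. There we use the bound $6((\beta_i-1)(d+1)+1)$, which is respected if and only if $j_i-j_{i-1}\le\beta_i$.
\end{proof}

\section{The Full Reduction}\label{sec:full}

Theorems~\ref{thm:bp} and~\ref{thm:formula} follow from the next theorem, together with Lemmas~\ref{lem:tree}, \ref{lem:savitch} and~\ref{lem:strings}.

\begin{theorem}[Main]\label{thm:main}
Let $f$ be a function of $n$ variables, given by a ladder program of width $w$ and length at most $T$, where $T\ge2$. We can construct a Stepping Stones instance of size
\[
N=O\bigl((\sqrt{2^n\,n\,T}+T)\cdot w^3\log^3T\bigr)
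\]
that has a solution if and only if $f$ is satisfiable. The construction takes $N\cdot\polylog(N)$ time, and $L$ and $B$ depend only on $n$, $w$ and $T$.
\end{theorem}

We first show how to run one program at all shifts of a tape. We then design a tape whose shifts represent all assignments.

\paragraph{Tapes and lanes.}
A \emph{tape} has cells $0,\dots,M-1$ and a nonempty collection of \emph{features}. A feature is a function from the cells to a finite set. Let $H$ be the total size of these sets.

A \emph{timed program} is a ladder program with two changes. First, each condition has the form $\phi(u)\in Z$, for a single feature $\phi$ and an arbitrary set $Z$. Second, the instructions have integer times $t_1<t_2<\cdots$ and the program has a \emph{duration} $D$, such that consecutive terms of $0,t_1,t_2,\dots,D$ increase by at least $2$.

For $0\le\lambda<M-D$, \emph{lane} $\lambda$ is the execution that starts in state $(1,0,\dots,0)$ and evaluates the condition of instruction $i$ at the cell $u=\lambda+t_i$. The lane \emph{accepts} if it ends with $R_1=1$.

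\begin{lemma}[Lane gadgets]\label{lem:lanes}
For a tape and a width $w$ there are $2wM$ columns of dimension $2wH$ with the following property. For every timed program of width $w$ and duration $D$, we can construct rows and gaps with $\sum_i\beta_i\le(2w+1)D$. The pairs (first index, last index) of their solutions are exactly the pairs $(2w\lambda,\,2w(\lambda+D))$ for accepting lanes $\lambda$.
\end{lemma}

\begin{proof}
Call column $2wu+c$, where $c\in[0,2w-1]$, \emph{slot} $c$ of cell $u$. The even slot $2r-2$ stands for register $R_r$. There is one coordinate $(c',\phi,z)$ for each slot number $c'$, feature $\phi$ and value $z$. Slot $c$ of cell $u$ has a $1$ in this coordinate if and only if $c'=c$ and $\phi(u)=z$.

Say that a row \emph{opens} the columns orthogonal to it. By the choice of coordinates, a row can prescribe for each $c$ separately that slot $c$ is always open, never open, or open exactly when a given condition holds at its cell. Below, slots that are not mentioned are never open.

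Every row will have a time. The first row has time $0$, the last has time $D$, and both open only slot $0$. Instruction $i$, with condition $C$, gets two rows, at times $t_i$ and $t_i+1$. If the time of a row exceeds that of the previous row by $\Delta$, its gap is $\{2w\Delta,\,2w\Delta+\sigma\}$. Here $\sigma=r'-r$ for both rows of $\textsf{copy}(r,r')$, and $\sigma=0$ for all other rows. The second row of an instruction opens all even slots. The first row is as follows.
\begin{itemize}
\item For $\textsf{clear}(r)$, it opens all even slots, except that slot $2r-2$ is open only when $C$ fails.
\item For $\textsf{copy}(r,r')$, it opens all even slots, and it opens the odd slot $2r-2+\sigma$ when $C$ holds.
\end{itemize}
Consider the paths that start at column $2w\lambda$. Slot $2w-1$ is never open, so at time $t$ they are in cell $\lambda+t$. During a copy, a path either keeps its slot or advances by $\sigma$ in both rows. The latter is possible exactly when the path is in the slot of $R_r$ and $C$ holds, and it leads to the slot of $R_{r'}$. During a clear, all paths keep their slots, and those in the slot of $R_r$ are blocked if $C$ holds. By induction, the slots reachable after each instruction are those of the registers that equal $1$ in lane $\lambda$. The last row tests $R_1$.
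\end{proof}

\paragraph{A universal tape.}
At time $t$ a lane sees only cell $\lambda+t$, and the program knows $t$ but not $\lambda$. We encode most variables by the rotations of a periodic word. A word of period $k$ has only $k$ rotations, yet it must continue for the whole duration of the program, which is about $kT$. To make use of all these shifts, we encode $\log T$ further variables in the index of the period.

\begin{lemma}[Universal tape]\label{lem:tape}
Let $T\ge2$, $q=\lceil\log T\rceil$ and $k\ge1$. There is a tape with $M=O(2^{k+q})$ and $H=O(q^3)$ that has the following properties.
\begin{itemize}
\item Some cells are \emph{start cells}. Each start cell represents an assignment to $k+q$ variables, and every assignment is represented.
\item A ladder program of length at most $T$ that computes a function $f$ of these variables can be converted into a timed program of the same width and of duration $D=4k(T+1)$. A lane that begins at a start cell representing $\alpha$ ends in state $(f(\alpha),0,\dots,0)$. Every other lane ends in the all-zero state. This also holds if the tape is repeated periodically.
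\end{itemize}
\end{lemma}

\begin{proof}
Call the first $k$ variables $y_0,\dots,y_{k-1}$, and view the other $q$ as an integer $z\in[0,2^q-1]$.

\emph{Digits that survive a shift.}
Let $e=\lceil\log(q+1)\rceil$, $r=\lceil q/e\rceil$ and $Q=2^e+1$. Let $z_0,\dots,z_{r-1}$ be the digits of $z$ in base $2^e$, and read them in base $Q$:
\[
\mu(z)=\sum_{i<r}z_iQ^i\le(1+2^{-e})^r\,z<3\cdot2^q.
\]
For an integer $v\ge0$ and $i\in[0,r-1]$, let $\win_i(v)=\lfloor v/Q^{i-1}\rfloor\bmod Q^2$. For every integer $\tau\ge0$ there is a carry $\kappa\in\{0,1\}$ such that
\[
\win_i(\mu(z)+\tau)-\win_i(\tau)\equiv Qz_i+z_{i-1}+\kappa\pmod{Q^2},
\]
where $z_{-1}=0$. Since $z_{i-1}+\kappa\le Q-1$, it follows that
\begin{equation}\label{eq:digit}
z_i=\Bigl\lfloor\tfrac1Q\Bigl(\bigl(\win_i(\mu(z)+\tau)-\win_i(\tau)\bigr)\bmod Q^2\Bigr)\Bigr\rfloor.
\end{equation}

\emph{The tape.}
Choose one word $\nu\in\{0,1\}^k$ from each class of words under cyclic rotation. The number of classes is $\frac1k\sum_{j=1}^k2^{\gcd(j,k)}\le2^k/k+2^{k/2}=O(2^k/k)$. For each chosen $\nu$ the tape has a segment of $3k2^q+D=O(k2^q)$ cells, so $M=O(2^{k+q})$.

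Number the cells of a segment from $0$. Its start cells are the cells $k\mu(z)+\rho$ with $z\in[0,2^q-1]$ and $\rho\in[0,k-1]$. Such a cell represents the assignment $(y,z)$ with $y_v=\nu[(\rho+v)\bmod k]$. Every assignment is represented. A lane that begins at a start cell stays inside its segment.

The features of cell $u$ of the segment are the bit $\nu[u\bmod k]$, the $r$ numbers $\win_i(\lfloor u/k\rfloor)$, and a flag telling whether $u-2$ is a start cell. Thus $H=O(rQ^2)=O(q^3)$.

\emph{The timed program.}
At time $2$, clear $R_1$ unless the flag is set. This sends every lane that does not begin at a start cell to the all-zero state. Now consider the lane that begins at $k\mu(z)+\rho$, and the $j$-th instruction of the given program.

If its condition is a literal of $y_v$, we execute it at time $4kj+v$. The bit of the current cell is then $\nu[(\rho+v)\bmod k]=y_v$.

Otherwise we execute it at time $4kj$, when $\lfloor u/k\rfloor=\mu(z)+4j$. By~\eqref{eq:digit} with $\tau=4j$, each bit of $z$ is a function of a single feature of the current cell. This function is the same for all lanes.

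In both cases the condition takes the required form, and the times are spaced as required.
\end{proof}

\paragraph{The final instance.}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q=\lceil\log T\rceil$, and put
\[
n'=\max\bigl\{q+1,\ \lceil\tfrac12\log(2^nnT)\rceil\bigr\},\qquad k=n'-q,\qquad A=2^{\max\{0,\,n-n'\}}.
\]
Add dummy variables if $n'>n$. Fixing all but $n'$ variables in all possible ways gives $A$ ladder programs of length at most $T$. Convert them into timed programs $\Pi_1,\dots,\Pi_A$ by Lemma~\ref{lem:tape}.

We combine these into one timed program of width $w+2$. For $a=1,\dots,A$ in turn, it copies $R_1$ to $R_2$ and runs $\Pi_a$ on $R_2,\dots,R_{w+1}$, with all times increased by an offset $o_a$. It then moves the result to $R_{w+1}$, copies it to $R_{w+2}$, and clears $R_{w+1}$. At the end it clears $R_1$ and moves $R_{w+2}$ to $R_1$. We allot $D+O(w)$ time units to each $a$, so the duration is $D^*=O(wAkT)$. We repeat the tape periodically up to length $M+D^*$.

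A lane $\lambda\in[0,M-1]$ accepts if and only if, for some $a$, lane $\lambda+o_a$ of $\Pi_a$ accepts. This can happen only if $f$ is satisfiable. Conversely, for each $a$ the numbers $\lambda+o_a$ cover all residues modulo $M$, so $\Pi_a$ is run on every assignment. Hence some lane accepts if and only if $f$ is satisfiable.

Lemmas~\ref{lem:lanes} and~\ref{lem:path} now give a Stepping Stones instance of size
\[
O\bigl(w^2H(M+D^*)\bigr)=O\bigl(w^3\log^3T\cdot(2^{n'}+AkT)\bigr).
\]
We have $2^{n'}=O(T+\sqrt{2^nnT})$. If $A=1$, then $AkT\le2^{k+q}=2^{n'}$. Otherwise $k\le n+1$ gives $AkT\le2^n(n+1)T/2^{n'}=O(\sqrt{2^nnT})$. The tape, and hence the set of stones, depends only on $n$, $w$ and $T$. The rotation classes can be listed in $2^k\poly(k)$ time, and the rest of the instance is written down in polylogarithmic time per entry.
\end{proof}

\subsection{Quantified Formulas}

To prove Theorem~\ref{thm:qbf} we let paths pass between neighboring lanes. Name the variables $z_1,\dots,z_k$ from the innermost quantifier to the outermost. Each variable will be \emph{serial}, meaning that its two values are tried one after the other, or \emph{parallel}, meaning that they are tried side by side. Let $\ser_\ell$ and $\prl_\ell$ count the two kinds among $z_1,\dots,z_\ell$.

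\begin{lemma}\label{lem:maze}
Suppose that all parallel variables are existential and that $\prl_\ell\le\ser_\ell$ for all $\ell$. Then evaluating $Q_kz_k\cdots Q_1z_1\,F(z)$, for a formula $F$ of size $s$, reduces to a Stepping Stones instance of size $2^{\ser_k}\poly(s,k)$.
\end{lemma}

\begin{proof}
A \emph{maze} is a list of sets $O_0,\dots,O_{\tau-1}\subseteq\mathbb Z$, its \emph{lines}. It is \emph{passable} if there is a walk $p_i\in O_i$ with $|p_{i+1}-p_i|\le1$ for all $i$.

\paragraph{Constructing the maze.}
Let $c_0$ be a power of two with $2k<c_0\le4k$. Put $c_\ell=c_02^{\prl_\ell}$ and $\omega_\ell=c_\ell-c_0+2\ell$, so that $\omega_\ell<c_\ell$. For each assignment to $z_{\ell+1},\dots,z_k$ we define a level-$\ell$ maze. Its lines are subsets of $[-\omega_\ell,\omega_\ell]$, its first and last lines are subsets of $\{0\}$, and it is passable if and only if $Q_\ell z_\ell\cdots Q_1z_1\,F$ holds.

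The level-$0$ maze is the single line $\{0\}$ if $F$ holds, and the single line $\emptyset$ otherwise. For $\ell\ge1$, let $\cM^0$ and $\cM^1$ be the level-$(\ell-1)$ mazes for $z_\ell=0$ and $z_\ell=1$. Write $\omega=\omega_\ell$, and let $O^*$ denote $\omega$ copies of a line $O$. Shifts and unions act line by line.
\begin{itemize}
\item If $z_\ell$ is universal, we list $\cM^0$ and then $\cM^1$. A walk must pass both.
\item If $z_\ell$ is parallel, we list
\[
\{0\},\quad[-\omega,\omega]^*,\quad(\cM^0-c_{\ell-1})\cup(\cM^1+c_{\ell-1}),\quad[-\omega,\omega]^*,\quad\{0\}.
\]
Here $\omega=\omega_{\ell-1}+c_{\ell-1}+2$. The two shifted mazes lie strictly on opposite sides of $0$. So a walk must pass one of them, and it can choose either.
\item If $z_\ell$ is serial and existential, we list
\[
\{0\},\ \ [-\omega,0]^*,\ \ \cM^0\cup\{-\omega\},\ \ (\{-\omega\}\cup[0,\omega])^*,\ \ ([-\omega,0]\cup\{\omega\})^*,\ \ \cM^1\cup\{\omega\},\ \ [0,\omega]^*,\ \ \{0\}.
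\]
Here $\omega=\omega_{\ell-1}+2$, so in the third and sixth parts a walk cannot switch between the inner maze and the bypass $\pm\omega$. It can pass $\cM^0$ and then bypass $\cM^1$, or bypass $\cM^0$ and then pass $\cM^1$. It cannot bypass both: after using $-\omega$ in the third part, it stays there in the fourth part and stays in $[-\omega,0]$ in the fifth.
\end{itemize}
The number $\tau_\ell$ of lines satisfies $\tau_\ell\le2\tau_{\ell-1}+O(c_\ell)$ for serial variables and $\tau_\ell\le\tau_{\ell-1}+O(c_\ell)$ for parallel ones. Since $c_\ell\le c_02^{\ser_\ell}$, the ratio $\tau_\ell/2^{\ser_\ell}$ grows by $O(c_0)$ per level. Hence $\tau_k=O(k^22^{\ser_k})$.

\paragraph{Describing its lines.}
Shift the level-$k$ maze by $c_k$, so that it lies strictly between $0$ and $2c_k$. Fix a line $O_i$ and unfold the recursion. If the line meets level-$\ell$ mazes at all, then their centers are exactly the odd multiples of $c_\ell$ between $0$ and $2c_k$, and the line has the same index in each of them. So each level $\ell\ge1$ contributes those $p\in[0,2c_k-1]$ for which $p\bmod2c_\ell$ lies in one of at most two intervals. Level $0$, if it is reached, contributes those $p\equiv c_0\pmod{2c_0}$ in this range at which $F$ holds. There the serial variables are determined by $i$, and a parallel variable $z_\ell$ is $1$ if and only if $p\bmod2c_\ell\ge c_\ell$.

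Substitute $p=v-2i$, where $0\le v<V:=2c_k+2\tau_k$. Each of the tests above becomes a combination of $O(1)$ comparisons between a constant and either $v$ or the residue of $v$ modulo a power of two. Such a comparison has a formula of size $O(k)$ in the bits of $v$. Therefore the statement $v-2i\in O_i$ has a formula $F_i$ of size $O(k(s+k))$ in the bits of $v$.

\paragraph{Walking through the maze.}
By Lemma~\ref{lem:tree}, all $F_i$ have ladder programs of a common width $w$ and of length at most $T$, where $w,T\le\poly(s,k)$. Let $D=2T+4$ and $P=D+1$. Take a tape with $PV$ cells whose features are $u\bmod P$ and the bits of $\lfloor u/P\rfloor$.

The timed program for line $i$ has duration $D$. At time $2$ it clears $R_1$ unless $u\equiv2\pmod P$. It then runs the program for $F_i$ at times $4,6,\dots$. Its accepting lanes are exactly the numbers $Pv$ with $v-2i\in O_i$.

Concatenate the lane gadgets of these programs, with the gap $[2w(P-D),\,2w(3P-D)]$ between consecutive gadgets. This gap lets lane $Pv$ be followed by lane $Pv'$ if and only if $v'-v\in\{1,2,3\}$. In terms of the maze, this says $|p_{i+1}-p_i|\le1$. So the Orthogonal Path instance has a solution if and only if the maze is passable. Lemma~\ref{lem:path} gives the size bound.
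\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qbf}]
Name the variables $z_1,\dots,z_n$ from the inside out. Let $h_\ell$ be the number of universal minus the number of existential variables among $z_1,\dots,z_\ell$, with $h_0=0$. Let $d_\ell=h_\ell-\min_{j\le\ell}h_j$. Make $z_\ell$ parallel if it is existential and $\prl_{\ell-1}<\ser_{\ell-1}$, and serial otherwise. We claim that
\[
0\le\ser_\ell-\prl_\ell\le d_\ell+1.
\]
Indeed, a universal variable increases both $\ser-\prl$ and $d$ by one. An existential variable replaces $d$ by $\max\{d-1,0\}$, and it either decreases $\ser-\prl$ by one or changes it from $0$ to $1$.

Choose any $k\ge1$ and enumerate the outer $n-k$ variables. By Lemmas~\ref{lem:maze} and~\ref{lem:strings}, each of the $2^{n-k}$ remaining formulas becomes an instance of length $2^{(k+d_k)/2}\poly(s,n)$. By negating the whole formula first, we may replace $d_k$ with $d'_k=\max_{j\le k}h_j-h_k$. The total time is therefore
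\[
2^{n-k}\cdot2^{(1-\eps/2)(k+\min\{d_k,d'_k\})}\cdot\poly(s,n).
\]
Let $R=\max_jh_j-\min_jh_j$. If $R\le\eps n/4$, take $k=n$. The exponent is at most $(1-\eps/2)(1+\eps/4)n\le(1-\eps/4)n$. Otherwise pick an index where $h$ is largest and one where it is smallest, and let $k$ be the later of the two. Then $k\ge R>\eps n/4$ and $\min\{d_k,d'_k\}=0$, so the exponent is $n-\eps k/2\le(1-\eps^2/8)n$.
\end{proof}

\section{Faster Alignment implies Faster SAT}\label{sec:cons}

We first explain in what sense the dependence on $s$ in Theorem~\ref{thm:formula} is optimal.

\begin{proposition}\label{prop:opt}
Let $0<\gamma\le1/2$. Suppose that SAT on formulas of size $s\le2^n$ reduces in $O(N^2)$ time to Edit Distance or LCS with $N=2^{n/2}s^{1/2-\gamma}\poly(n)$. Then SAT on formulas of size $2^{o(n)}$ is in $2^{(1-2\gamma/3+o(1))n}$ time.
\end{proposition}

\begin{proof}
Take the OR of the formula over all assignments to $n/3$ of its variables. The result has $2n/3$ variables and size $2^{n/3+o(n)}$. Apply the reduction and then the textbook quadratic algorithm.
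\end{proof}

\paragraph{The machine model.}
For log factors we follow~\cite{AB18}. The algorithm for sequences uses words of $\Theta(\log N)$ bits, and the SAT algorithm uses words of $\Theta(\log n)$ bits. When $\log N=\Theta(n)$, one operation of the former is simulated by $n^{1+o(1)}$ operations of the latter. This holds for the standard arithmetic and Boolean operations.

\begin{proof}[Proof of Corollary~\ref{cor:five}]
For $s=n^{3+\eps/4}$, Theorem~\ref{thm:formula} gives $N^2=2^nn^{4+\eps/4+o(1)}$. The resulting SAT algorithm takes time $n^{1+o(1)}\cdot N^2/n^{5+\eps}=O(2^n/n^{\eps/4})$.
\end{proof}

\paragraph{Shrinking the formula.}
For Theorem~\ref{thm:asm} we put very few variables on the tape and simplify the formula for each setting of the others. A \emph{$p$-random restriction} independently leaves each variable free with probability $p$, and otherwise sets it to a uniform bit. We use H\aa stad's shrinkage theorem~\cite{Has98} in the form proved by Tal~\cite{Tal14}: if $f$ has a formula of size $s$, then the expected minimum formula size of $f$ under a $p$-random restriction is $O(1+p^2s)$, with an absolute constant. The next lemma is an algorithmic version. It uses the decomposition of formulas from~\cite{IMZ12,Tal14}.

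\begin{lemma}\label{lem:shrink}
Fix $0<\eta<1$ and let $b=\lceil\log^2n\rceil$. Given a formula $F$ on $n$ variables of size $s\le\poly(n)$, we can compute in $2^{n-b}\poly(n)$ time a list of $2^{n-b}$ formulas, each on $b$ variables and of size at most $s$. Their average size is $O(1+s(b/n)^{2-\eta})$, and $F$ is satisfiable if and only if one of them is.
\end{lemma}

\begin{proof}
Let $1/p$ be a large constant power of two, and let $\ell=1/p^2$. We describe one round, applied to a formula with $n'\ge b$ variables and size $s'$.

\emph{Decomposition.}
Going bottom-up, mark a node when more than $\ell$ leaves reach it without passing through a marked node. At most $2\ell$ leaves reach any node in this way, and at most $s'/\ell$ nodes are marked. Also mark the root, every gate with marked nodes in both of its subtrees, and both children of every such gate. There are now $O(1+s'/\ell)$ marks.

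A marked node is of one of three kinds. It is a gate on two marked children, or a formula of size at most $2\ell$, or it has the form $G[g]$, where $g$ is one marked descendant and $G$ has at most $2\ell$ other leaves. In the last case we rewrite it as $G[0]\vee(G[1]\wedge g)$. The formula becomes an AND/OR tree whose leaves are $O(1+p^2s')$ \emph{pieces}, each of size at most $2\ell$.

\emph{Restriction.}
After a restriction, we replace each piece by a smallest equivalent formula. This takes constant time per piece. For a set $J$ of free variables, let $\psi(J)$ be the resulting size, averaged over all values of the other variables. It is a sum over the pieces, so it can be computed in polynomial time.

Draw $J$ from a $2\ell$-wise independent sample space of polynomial size in which each variable is free with probability $p$. Each piece then sees a $p$-random restriction. So the expectation of $\psi(J)$ is at most $C(1+p^2s')$ for an absolute constant $C$. By the inequalities of Markov and Chebyshev, for large $n$ some $J$ in the sample space satisfies
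\[
|J|\ge pn'/2\qquad\text{and}\qquad\psi(J)\le2C(1+p^2s').
\]
Find such a $J$ and discard elements until $|J|=\lceil pn'/2\rceil$, which cannot increase $\psi(J)$. Branch on all values of the variables outside $J$. In each branch keep the simplified formula or the plain restriction of the old formula, whichever is smaller.

\emph{Iteration.}
Repeat in every branch as long as $\lceil pn'/2\rceil\ge b$. Then branch on further variables until exactly $b$ remain. If there are $j$ rounds, then $n(p/2)^{j+1}<b$. Choose $p$ so that $2Cp^2\le(p/2)^{2-\eta}\le1/2$. The final average size is then at most $4C+s(p/2)^{j(2-\eta)}=O(1+s(b/n)^{2-\eta})$. The branching tree has $2^{n-b}$ leaves, and we spend polynomial time at each node.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asm}]
We may assume that $\eps\le1$. Let $F$ have size $n^{3+\eps/4}$, and apply Lemma~\ref{lem:shrink} with $\eta=\eps/4$. The $2^{n-b}$ resulting formulas have average size $\bar s\le n^{1+\eps/2+o(1)}$. Rename their variables so that all of them use the same $b$ names. Pack them greedily into groups of total size at most $2^{b+1}$, where all groups but the last have total size at least $2^b$. Take the OR of each group. This gives $G=\Theta(2^{n-2b}\bar s)$ formulas, and $F$ is satisfiable if and only if one of them is.

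Apply Lemma~\ref{lem:tree} and Theorem~\ref{thm:main} to these formulas, with the same parameters for all of them. The $G$ instances have size $2^b\poly(b)$ and \emph{the same stones}. Lemma~\ref{lem:strings} turns them into Edit Distance instances $(X_1,Y),\dots,(X_G,Y)$. Append zeros to the $X_i$ so that $K=|X_i|_0-|Y|_0$ does not depend on $i$. Choose $E=2^b\poly(b)$ larger than $K+|Y|$ and larger than every $|X_i|$. Using a third letter $\$$, define
\[
\text{pattern}=\$^E\,Y\,\$^E,
\qquad
\text{text}=(\$^EX_1\$^E0^E)\,(\$^EX_2\$^E0^E)\cdots(\$^EX_G\$^E0^E).
\]
If instance $i$ has a solution, then $\$^EX_i\$^E$ is within distance $K$ of the pattern.

Conversely, let a substring $Z$ of the text be within distance $K$ of the pattern. Then $Z$ has at most $K+|Y|<E$ letters other than $\$$, so it does not contain a whole separator $0^E$. It has at least $2E-K>E$ letters $\$$, so it meets two consecutive blocks $\$^E$. Hence it contains some $X_i$ entirely, and so $|Z|_0\ge|Y|_0+K$. Each of the at most $K$ edit operations must therefore delete or replace a zero. As in Lemma~\ref{lem:strings}, the ones of $X_i$ end up on ones of $Y$ without their distances growing. So instance $i$ has a solution.

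The pattern has length $m=\Theta(E)$, and the text has length $N=\Theta(GE)=2^{n-b}\bar s\cdot\poly(b)$. Thus $\log N=\Theta(n)$ and $Nm\le2^nn^{1+\eps/2+o(1)}$. The assumed algorithm decides whether $F$ is satisfiable in time
\[
n^{1+o(1)}\cdot\frac{2^n\,n^{1+\eps/2}}{n^{2+\eps}}+2^{n-b}\poly(n)=O\bigl(2^n/n^{\eps/4}\bigr).
\]
This refutes Hypothesis~\ref{hyp} with $\gamma=\eps/4$.
\end{proof}

\end{document}
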